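# A short proof of the existence of periodic solutions for the Schrödinger equation with smoothing nonlinearities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Gentile and Procesi on analytic periodic solutions of the nonlinear Schrödinger equation with a nonlocal smoothing nonlinearity. It covers every dimension $D\ge2$, an arbitrarily weak smoothing, and the non-Hamiltonian nonlinearities allowed for $D=2$. The resonant modes are inserted one sphere at a time by the contraction principle. These spheres are sparse, so the total loss of analyticity is finite. The same argument continues any non-degenerate solution of the bifurcation equation in the completely resonant case.

## 1. Introduction and results

The subject of this paper is the main theorem of Gentile and Procesi [11, Theorem 1], which provides small periodic solutions of

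$$
iv_t-\Delta v+\mu v=|\Phi v|^2\Phi v+F(x,\Phi v,\overline{\Phi v}),\qquad x\in[0,\pi]^D, \tag{1.1}
$$

with Dirichlet boundary conditions. Here $D\ge2$, and $\Phi$ multiplies the Fourier mode $m$ by $|m|^{-2s}$, where $s>0$. The function $F$ is analytic near $\mathbb T^D\times\{(0,0)\}$, has real coefficients $a_{p_1p_2}(x)$, and satisfies

$$
F(x,u,\bar u)=\sum_{p_1+p_2\ge4}a_{p_1p_2}(x)u^{p_1}\bar u^{p_2},\qquad F(R_ix,-u,-\bar u)=-F(x,u,\bar u), \tag{1.2}
$$

where $R_i$ reverses the sign of $x_i$, for $i=1,\dots,D$. Oddness is thus understood in each coordinate, as spelled out in [12]; this is what makes the nonlinearity preserve sine series. When $D\ge3$ one also assumes that

$$
F=\partial_{\bar u}H(x,u,\bar u)+F_1(x,\bar u),\qquad H\ \text{real valued}. \tag{1.3}
$$

The obstacle is that the eigenvalues of the linear part accumulate at zero and have unbounded multiplicity. Craig and Wayne [9] treated small divisors of this kind in one dimension by a Newton scheme, separating regular from singular Fourier sites. Bourgain [6, 7] extended the method to higher dimension. The proof in [11] uses instead a tree expansion, with matrix counterterms and Whitney extensions. That method was streamlined in [12], which yields Gevrey solutions for local nonlinearities of the form (1.3). Nash–Moser schemes in Sobolev spaces were developed by Berti and Bolle [3] and by Berti, Bolle and Procesi [4]. Delort [10] replaced them by paradifferential calculus for Hamiltonian Schrödinger equations; see also [1]. These later works do not give the full result of [11], which asserts analyticity and, for $D=2$, allows a linearised operator that is not self-adjoint.

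Our proof rests on the following observation. Because of the smoothing, the singular sites lie on spheres $|m|^2=p_j$ at time frequencies $n_1<n_2<\cdots$, with $n_{j+1}-n_j>n_j^\delta$ for some $\delta>0$. Suppose that all the equations have been solved, except those on the $j$-th and later spheres. The error is then exponentially small in $n_j$. Correcting it on the $j$-th sphere costs a factor $n_j^\tau$, which amounts to a loss $O(\log n_j/n_j)$ in the width of analyticity. But

$$
\sum_j\frac{\log n_j}{n_j}<\infty .
$$

So the spheres can be inserted one after the other, and the linearised operator only has to be inverted in an unweighted norm. No regularity in the parameter is carried along the construction. For the measure estimate it suffices to compare two approximate solutions afterwards.

Several ingredients come from earlier work. The separation of the frequencies $n_j$ is a variant of [11, Lemma 2.1]. The reduction to the singular sites, diagonal dominance and eigenvalue variation are used as in [9, 2, 3, 4]. For $D=2$ we use Jarník's remark on lattice points on circles [13] and, following [11, §7.2], the convexity of a $2\times2$ determinant. The series above is reminiscent of Bryuno's condition [8]. We have not found elsewhere the induction on single spheres, or the comparison argument of Section 4. All the lemmas needed are proved below.

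As in [11], set $\omega=D+\mu-\varepsilon$ and $\Phi v(x,t)=\sqrt\varepsilon\,u(x,\omega t)$. Equation (1.1) becomes

$$
\Phi^{-1}(i\omega u_t-\Delta u+\mu u)=\varepsilon|u|^2u+\varepsilon^{-1/2}F(x,\sqrt\varepsilon u,\sqrt\varepsilon\bar u). \tag{1.4}
$$

**Theorem 1.** *Let $D\ge2$ and $s>0$. Assume (1.2), and also (1.3) if $D\ge3$. For every irrational $\mu>0$ there is a Cantor set $\mathfrak E\subset(0,1)$ with*

$$
\lim_{\varepsilon\to0^+}\varepsilon^{-1}\operatorname{meas}(\mathfrak E\cap[0,\varepsilon])=1 \tag{1.5}
$$

*such that, for $\varepsilon\in\mathfrak E$, equation (1.4) has a Dirichlet solution $u$ which is $2\pi$-periodic in $t$ and analytic in $(x,t)$. As $\varepsilon\to0$ it converges uniformly to*

$$
u_0=q_0e^{it}\prod_{i=1}^D\sin x_i,\qquad q_0=D^{s/2}(4/3)^{D/2}.
$$

*If $\operatorname{dist}(l\mu,\mathbb Z)\ge\gamma l^{-\tau_0}$ for some $\gamma,\tau_0>0$ and all integers $l\ge1$, then $\sup|u-u_0|\le C\varepsilon$.*

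**Remark.** The last condition holds for almost every $\mu$, including all the values considered in [11]. Hence Theorem 1 contains [11, Theorem 1]. The number $\sqrt{D^s3^{-D}}=2^{-D}q_0$ appearing there is the modulus of the coefficient of each exponential in $u_0$.

Theorem 1 is proved in Sections 2–4 and two brief appendices. Section 5 treats rational $\mu$.

## 2. Technical set-up and propositions

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $D,s,\mu,F$, and $a\asymp b$ if $a\lesssim b\lesssim a$.

### 2.1. Function spaces and the Q equation

For $k=(n,m)$ put $|k|=|n|+|m|$, where $|m|$ is the Euclidean norm. For $\alpha\ge0$, the norm $\|u\|_\alpha=\sum_k|\hat u(k)|e^{\alpha|k|}$ is an algebra norm on functions on $\mathbb T^{D+1}$. Let $\mathbb N=\{1,2,\dots\}$, and let $X_\alpha$ be the space of series

$$
u=\sum_{k\in\mathbb Z\times\mathbb N^D}u_ke_k,\qquad e_k=e^{int}\prod_i\sin m_ix_i,\qquad u_k\in\mathbb R,
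$$

for which $\|u\|_\alpha=\sum_k|u_k|e^{\alpha|k|}$ is finite. These functions satisfy the boundary conditions, and are analytic if $\alpha>0$. They also satisfy $\bar u=u^*$, where $u^*(x,t):=u(x,-t)$. Define

$$
f(\eta,u)=u^2u^*+\sum_{p_1+p_2\ge4}\eta^{p_1+p_2-3}a_{p_1p_2}u^{p_1}(u^*)^{p_2}.
$$

With $p=|m|^2$, equation (1.4) reads

$$
\lambda_k(\varepsilon)u_k=f_k(\sqrt\varepsilon,u),\qquad \lambda_k(\varepsilon)=\frac{p^s(p+\mu-\omega n)}{\varepsilon}=p^s\Big(n+\frac{c_k}\varepsilon\Big), \tag{2.1}
$$

where $c_k=p+\mu-(D+\mu)n$. Let $\Lambda=\operatorname{diag}(\lambda_k)$. Call $Q$ the set of sites $k$ with $c_k=0$, and $P$ its complement. For irrational $\mu$, the only site in $Q$ is $k_0=(1,(1,\dots,1))$. We denote by $\Pi_Y$ the projection on a set of sites $Y$, and put $A_{YZ}=\Pi_YA\Pi_Z$.

For matrices we use

$$
|A|_\alpha=\sup_{k'}\sum_k|A_{kk'}|e^{\alpha d(k,k')},\qquad d(k,k')=\big||n|-|n'|\big|+|m-m'|.
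$$

This norm is submultiplicative, $\|Au\|_\alpha\le|A|_\alpha\|u\|_\alpha$, and $|A|_0$ is the operator norm on $X_0$. The map $u\mapsto u^*$ has norm $1$. Multiplication by a function $b$ that is even in each $x_i$ has norm at most $\|b\|_\alpha$.

**Lemma 2.1.** *There are $\sigma,\rho,C_0>0$ and a real function $q(\eta,w)$ with the following properties. Let $0\le\eta\le\rho$ and $0\le\alpha\le2\sigma$, and let $w$ be supported in $P$ with $\|w\|_\alpha\le2\rho$. Then $u=qe_{k_0}+w$ solves $D^sq=f_{k_0}(\eta,u)$. Setting $g(\eta,w)=\Pi_Pf(\eta,u)$ and $V=\partial_wg$, one has:*

*(i) $\|g\|_\alpha\le C_0$ and $|V|_\alpha\le C_0$;*

*(ii) for $\alpha=0$, both $g$ and $V$ are Lipschitz in $(\eta,w)$;*

*(iii) $V$ is symmetric if (1.3) holds;*

*(iv) $|q-q_0|\lesssim\eta^2+\|w\|_0$.*

**Proof.** Choose $\sigma$ so that $\|a_{p_1p_2}\|_{2\sigma}\le C^{p_1+p_2}$. On any fixed ball of the complexification of $X_\alpha$, and for small $\eta$, the map $f$ is then holomorphic and bounded, uniformly in $\alpha\le 2\sigma$. By (1.2) it takes values in the same space, and it preserves real coefficients for real $\eta$.

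At $(\eta,w)=(0,0)$ the equation for $q$ is $D^sq=(3/4)^Dq^3$, of which $q_0$ is a simple root. The implicit function theorem gives a holomorphic solution $q(\eta,w)$ for $|\eta|<2\rho$ and $\|w\|_0<4\rho$, if $\rho$ is small. The quartic terms of $f$ evaluated at $u_0$ contain only even time harmonics. Hence $\partial_\eta q(0,0)=0$, which gives (iv).

The derivative $f'=\partial_uf$ has the form $h\mapsto b_1h+b_2h^*$, with $b_1,b_2$ even in each $x_i$ and bounded in $\|\cdot\|_\alpha$. Moreover

$$
V=f'_{PP}+f'_{PQ}(\Lambda_{QQ}-f'_{QQ})^{-1}f'_{QP}. \tag{2.2}
$$

Thus (i) holds, and (ii) follows from Cauchy's estimates.

Under (1.3) the function $b_1$ is real, because $\partial_u\partial_{\bar u}H$ is real. So $b_1^*=\bar b_1=b_1$, and $\int v^*(b_1h+b_2h^*)\,dx\,dt$ is symmetric in $v$ and $h$. Therefore $f'$ is a symmetric matrix, and so is $V$. ∎

It remains to solve the *$P$ equation* $\Lambda w=g(\sqrt\varepsilon,w)$.

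### 2.2. Separation of the small divisors

Fix

$$
K=C_0\max\{2,1/\rho\},\qquad \delta=\min\{s/4,1/7\},\qquad \tau=2D .
$$

We let $\varepsilon$ vary in $I=[\kappa,2\kappa]$, with $\kappa$ small. The symbol $o(1)$ refers to $\kappa\to0$ and is uniform in all other variables.

A *shell* is a non-empty set $\Sigma_{n,p}=\{(n,m)\in P:|m|^2=p\}$; we call $n$ its *frequency*. The quantities $c_k$, $\lambda_k$ and $|k|$ are constant on a shell. A shell, and each of its sites, is *singular* for $\varepsilon$ if $|\lambda_k(\varepsilon)|<K$. Otherwise it is *regular*.

On a singular shell $|p+\mu-\omega n|<2K\kappa<1/2$, so that $n\ge1$ and $p\asymp n$. Also $0<|c_k|\le2\kappa(n+K)$. For fixed $n$, the non-zero values of $c_k$ stay away from zero. Hence every singular shell satisfies

$$
n\ge N,\qquad\text{where } N=N(\kappa)\to\infty\ \text{ as }\ \kappa\to0. \tag{2.3}
$$

This will be used throughout to absorb constants.

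Near a given singular shell it is convenient to take the value $\xi$ of $\lambda_k$ on that shell as the parameter. By (2.1), for complex $|\xi|\le n^\delta$,

$$
\varepsilon(\xi)=\frac{-c_k}{n-\xi p^{-s}},\qquad |\varepsilon(\xi)|\asymp\kappa,\qquad \Big|\frac{d\varepsilon}{d\xi}\Big|\lesssim\kappa n^{-1-s}. \tag{2.4}
$$

We restrict $\varepsilon$ to the set

$$
\mathfrak E_0=\{\varepsilon\in I:\ |\omega l-j|\ge\kappa l^{-2}\ \text{ for all } l\in\mathbb N,\ j\in\mathbb Z\}.
$$

Its complement in $I$ has measure $o(\kappa)$; see Appendix A1.

**Lemma 2.2.** *Let $\Sigma_{n,p}$ be singular for some $\varepsilon\in\mathfrak E_0$, and put*

$$
\mathcal N=\{(n',m')\in P\setminus\Sigma_{n,p}:\ \big||n'|-n\big|\le n^\delta\}.
$$

*Then $|\lambda_{k'}(\varepsilon(\xi))|\ge K$ for all $k'\in\mathcal N$ and all complex $|\xi|\le n^\delta$.*

**Proof.** Put $p'=|m'|^2$ and $y=p'+\mu-\omega n'$. By (2.4), replacing $\varepsilon$ with $\varepsilon(\xi)$ changes $y$ by $O(\kappa n^{\delta-s})$. This is $o(\kappa n^{-2\delta})$, since $3\delta<s$.

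If $n'<0$ or $p'<p/2$, then $|y|\ge1$, and so $|\lambda_{k'}(\varepsilon(\xi))|\gtrsim1/\kappa$. Otherwise

$$
|y|\ge|p'-p-\omega(n'-n)|-2K\kappa p^{-s}\ge\kappa n^{-2\delta}/2 ,
$$

where we used $\varepsilon\in\mathfrak E_0$ if $n'\ne n$, and $|p'-p|\ge1$ if $n'=n$. In this case $|\lambda_{k'}(\varepsilon(\xi))|\gtrsim n^{s-2\delta}$. Both lower bounds exceed $K$ for small $\kappa$. ∎

For $\varepsilon\in\mathfrak E_0$ the singular shells therefore form a sequence $S_1,S_2,\dots$, possibly finite or empty, whose frequencies satisfy

$$
n_1\ge N,\qquad n_{j+1}>n_j+n_j^\delta. \tag{2.5}
$$

Let $r_j\ge n_j$ be the value of $|k|$ on $S_j$. It increases with $j$, since $|p_j+\mu-\omega n_j|<1/2$ and $\omega>1$. Let $S$ be the union of all the $S_j$, and let $\Pi_j$ be the projection on $S_1\cup\dots\cup S_j$.

**Definition 2.3.** If (1.3) holds, each shell is a single *block*. If it does not hold, so that $D=2$, the *blocks* of $\Sigma_{n,p}$ are the classes of the equivalence relation generated by $|m-m'|\le n^\delta$.

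Blocks do not depend on $\varepsilon$. In the second case the blocks of a singular shell have at most two elements; see Appendix A2. In both cases, (2.5) gives

$$
d(k,k')>n_j^\delta\quad\text{if } k'\text{ lies in a block }B\subset S_j\text{ and }k\in S\setminus B. \tag{2.6}
$$

### 2.3. Elimination of the regular sites

Fix $\varepsilon\in\mathfrak E_0$ and omit the argument $\eta=\sqrt\varepsilon$. Let $G$ be the diagonal matrix with entries $1/\lambda_k$ on the regular sites and $0$ on $S$, so that $|G|_\alpha\le1/K$.

Let $0\le\alpha\le2\sigma$, and let $z$ be supported in $S$ with $\|z\|_\alpha\le\rho$. By the choice of $K$, the map $w\mapsto z+Gg(w)$ sends the ball $\|w\|_\alpha\le2\rho$ into itself and has Lipschitz constant at most $1/2$. Its fixed point $w(z)$ does not depend on $\alpha$, is $2$-Lipschitz in $z$, and solves the $P$ equation on the regular sites. For each fixed $k\in P$ we have $|\lambda_k|\to\infty$ as $\kappa\to0$. Hence, if $\|z\|_\sigma\le\rho$,

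$$
\|w(z)\|_0\le\|z\|_0+C_0\sup_k|G_{kk}|e^{-\sigma|k|}=\|z\|_0+o(1). \tag{2.7}
$$

The equations on the singular sites are

$$
\Psi(z):=\Lambda z-\Pi_Sg(w(z))=0 .
$$

Differentiating, with $V$ evaluated at $w(z)$, we find

$$
\Psi'(z)=(\Lambda-W)_{SS},\qquad W=V(1-GV)^{-1},\qquad |W|_\alpha\le2C_0. \tag{2.8}
$$

If $\tilde W$ is built in the same way from another pair $(\tilde V,\tilde G)$, then

$$
W-\tilde W=(1-VG)^{-1}(V-\tilde V)(1-\tilde G\tilde V)^{-1}+W(G-\tilde G)\tilde W. \tag{2.9}
$$

In particular, $\Psi'$ is bounded and Lipschitz on the ball $\|z\|_0\le\rho$, in the norm $|\cdot|_0$.

### 2.4. Main propositions

Define the widths of analyticity

$$
\sigma_0=2\sigma,\qquad \sigma_j=\sigma_{j-1}-(\tau+3)\frac{\log n_j}{r_j}.
$$

By (2.5), an interval $[L,2L)$ contains at most $L^{1-\delta}+1$ of the $n_j$. The total loss is therefore $O(N^{-\delta}\log N)$, and $\sigma_j\ge\sigma$ for all $j$.

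We construct approximate solutions $z_0=0,z_1,z_2,\dots$. Once $z_{j-1}$ is known, we test the *Melnikov condition*

$$
\big|(\Psi'(z_{j-1})_{BB})^{-1}\big|_0\le n_j^\tau\quad\text{for every block }B\subset S_j, \tag{M$_j$}
$$

which includes invertibility. If it fails, the construction stops.

**Proposition 1.** *Let $\varepsilon\in\mathfrak E_0$. If $z_0,\dots,z_{j-1}$ have been constructed and $(\mathrm M_j)$ holds, there is a unique $z_j$ in the range of $\Pi_j$ such that*

$$
\Pi_j\Psi(z_j)=0,\qquad \|z_j-z_{j-1}\|_0\le n_j^{-2}e^{-\sigma_jr_j}. \tag{2.10}
$$

**Proposition 2.** *The set of $\varepsilon\in\mathfrak E_0$ for which some $(\mathrm M_j)$ fails has outer measure $o(\kappa)$.*

**Proof of Theorem 1.** Suppose that $\varepsilon\in\mathfrak E_0$ and that no $(\mathrm M_j)$ fails. Since $z_j-z_{j-1}$ is supported in $|k|\le r_j$, (2.10) gives $\|z_j-z_{j-1}\|_\sigma\le n_j^{-2}$. So the sequence terminates or converges at some $z\in X_\sigma$, with $\|z\|_\sigma=o(1)$ and $\Psi(z)=0$.

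Then $w=w(z)\in X_\sigma$ solves the $P$ equation, and $u=q(\sqrt\varepsilon,w)e_{k_0}+w$ is an analytic solution of (1.4). By (2.7) and Lemma 2.1(iv),

$$
\|u-u_0\|_0\lesssim\varepsilon+\|w\|_0=o(1).
$$

If $\mu$ is Diophantine, then $|c_k|^{-1}\lesssim|k|^{\tau_0}$ on $P$, because $c_k=p-Dn-\mu(n-1)$. The $P$ equation can be written as

$$
w_k=\varepsilon\,c_k^{-1}\,(p^{-s}g_k-nw_k). \tag{2.11}
$$

Since $\|g\|_\sigma$ and $\|w\|_\sigma$ are bounded, this gives $\|w\|_0\lesssim\varepsilon$.

By Proposition 2 and Appendix A1, the admissible values of $\varepsilon$ contain a compact subset of $I$ of measure $\kappa-o(\kappa)$. It has empty interior, since $\omega$ is irrational on $\mathfrak E_0$, and we may replace it by its perfect kernel. The union of these sets over $\kappa=2^{-i}$, for large $i$, is the required set $\mathfrak E$. ∎

## 3. Proof of Proposition 1

Suppose that $z_0,\dots,z_{j-1}$ have been constructed. Summing the bounds (2.10) gives

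$$
\|z_{j-1}\|_{\sigma_{j-1}}\le\sum_ln_l^{-2}=o(1),\qquad \|z_{j-1}-z_{l-1}\|_0\le e^{-\sigma n_l}\quad(1\le l\le j). \tag{3.1}
$$

The vector $\Psi(z_{j-1})$ vanishes on $S_1,\dots,S_{j-1}$. On the other singular shells it equals $-g(w(z_{j-1}))$. So Lemma 2.1(i), with $\alpha=\sigma_{j-1}$, yields

$$
\|\Psi(z_{j-1})\|_0\le C_0e^{-\sigma_{j-1}r_j}. \tag{3.2}
$$

**Lemma 3.1.** *Let $i\le j$, and assume $(\mathrm M_1),\dots,(\mathrm M_i)$. Then $L=\Pi_i\Psi'(z_{j-1})\Pi_i$ is invertible on the range of $\Pi_i$, and $|L^{-1}|_0\le4n_i^\tau$.*

**Proof.** Let $B\subset S_l$ be a block, with $l\le i$. By (3.1), $L_{BB}$ differs from $\Psi'(z_{l-1})_{BB}$ by $O(e^{-\sigma n_l})$. Hence $|L_{BB}^{-1}|_0\le2n_l^\tau$.

By (2.6) and (2.8), in any column of $L$ indexed by $B$, the entries in rows outside $B$ have total modulus at most $2C_0e^{-\sigma n_l^\delta}$. If $L_d$ is the block diagonal part of $L$, it follows that

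$$
|(L-L_d)L_d^{-1}|_0\le\sup_{n\ge N}4C_0n^\tau e^{-\sigma n^\delta}\le\tfrac12 .
$$

A Neumann series concludes the proof. ∎

Now assume $(\mathrm M_j)$ and take $i=j$. By the definition of $\sigma_j$, the radius in (2.10) is

$$
R=n_j^{-2}e^{-\sigma_jr_j}=n_j^{\tau+1}e^{-\sigma_{j-1}r_j}.
$$

On the ball $\|h\|_0\le R$ in the range of $\Pi_j$, consider the map

$$
h\longmapsto h-L^{-1}\Pi_j\Psi(z_{j-1}+h).
$$

Its Lipschitz constant is $O(n_j^\tau R)=O(n_j^\tau e^{-\sigma n_j})$, hence at most $1/2$. By (3.2), it moves the origin by at most $4C_0n_j^\tau e^{-\sigma_{j-1}r_j}\le R/2$. So it has a unique fixed point $h$, and we set $z_j=z_{j-1}+h$. ∎

## 4. Proof of Proposition 2

Fix a shell $\Sigma=\Sigma_{n,p}$. We say that $\varepsilon\in\mathfrak E_0$ *reaches* $\Sigma$ if $\Sigma=S_j$ for some $j$ and $z_{j-1}$ has been constructed. In that case write $\varepsilon=\varepsilon(\xi)$ as in (2.4), with $|\xi|<K$. Denote by $V_\xi$, $G_\xi$, $W_\xi$ the matrices in (2.8) at $z_{j-1}$.

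### 4.1. Comparison of two parameters

**Lemma 4.1.** *If $\varepsilon=\varepsilon(\xi)$ and $\tilde\varepsilon=\varepsilon(\tilde\xi)$ both reach $\Sigma$, then*

$$
|V_\xi-V_{\tilde\xi}|_0\lesssim n^{-1}|\xi-\tilde\xi|+n^{-\tau}.
$$

**Proof.** Let $z=z_{j-1}$ and $w=w(z)$ be the approximate solution for $\varepsilon$. Let $\tilde w$ be the corresponding function for $\tilde\varepsilon$. Below, the symbols $\Lambda,g,G,S,\Psi,\Pi_i$ and $w(\cdot)$ all refer to $\varepsilon$. By (2.4),

$$
\theta:=|\varepsilon-\tilde\varepsilon|/\kappa\lesssim n^{-1-s}|\xi-\tilde\xi|\lesssim n^{-1}.
$$

*Step 1: $\tilde w$ almost solves the equation for $\varepsilon$.* By (3.2), $\tilde w$ solves the $P$ equation for $\tilde\varepsilon$ up to an error $O(e^{-\sigma n})$ in $X_0$. For $k'=(n',m')$ one has

$$
\varepsilon\lambda_{k'}(\varepsilon)-\tilde\varepsilon\lambda_{k'}(\tilde\varepsilon)=(\varepsilon-\tilde\varepsilon)n'|m'|^{2s}.
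$$

Moreover $\|\tilde w\|_\sigma\le2\rho$, and $\varepsilon g(\sqrt\varepsilon,\tilde w)$ is Lipschitz in $\varepsilon$ by Lemma 2.1(ii). Multiplying both equations by their parameters and subtracting, we obtain

$$
\|\Lambda\tilde w-g(\tilde w)\|_0\lesssim\theta+e^{-\sigma n}.
$$

Put $\tilde z=\Pi_S\tilde w$. By (2.7) and (3.1), $\|\tilde z\|_0=o(1)$. The last estimate shows that $\tilde w$ is a fixed point of the contraction $v\mapsto\tilde z+Gg(v)$ up to an error of the same order. Therefore

$$
\|\tilde w-w(\tilde z)\|_0+\|\Psi(\tilde z)\|_0\lesssim\theta+e^{-\sigma n}. \tag{4.1}
$$

*Step 2: $\tilde z$ is close to $z$.* Let $y=\|\tilde z-z\|_0$, so that $y=o(1)$. We may assume $y>0$. Taylor's formula, (3.2) and (4.1) give

$$
\|\Psi'(z)(\tilde z-z)\|_0\lesssim\theta+e^{-\sigma n}+y^2 .
$$

Let $1\le M<n$, and let $i<j$ be the number of singular shells of frequency at most $M$. Since $z$ and $\tilde z$ are bounded in $X_\sigma$, we have $\|(1-\Pi_i)(\tilde z-z)\|_0\lesssim e^{-\sigma M}$. Applying Lemma 3.1 to $\Pi_i(\tilde z-z)$, we get

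$$
y\le CM^\tau\big(\theta+e^{-\sigma M}+y^2\big)
$$

for some constant $C$.

Choose $M=\min\{(2Cy)^{-1/\tau},(\log n)^2\}$, which tends to infinity as $\kappa\to0$. The quadratic term is then at most $y/2$, so

$$
y\le2CM^\tau(\theta+e^{-\sigma M}).
$$

It follows that $2CM^\tau y\le4C^2M^{2\tau}(\theta+e^{-\sigma M})=o(1)$. This excludes $M=(2Cy)^{-1/\tau}$. Thus $M=(\log n)^2$, and

$$
y\lesssim(\log n)^{2\tau}\big(n^{-1-s}|\xi-\tilde\xi|+n^{-\sigma\log n}\big)\lesssim n^{-1}|\xi-\tilde\xi|+n^{-\tau}.
$$

Finally, Lemma 2.1(ii) and (4.1) give $|V_\xi-V_{\tilde\xi}|_0\lesssim\theta+\|w-\tilde w\|_0\lesssim\theta+e^{-\sigma n}+y$. ∎

### 4.2. Measure estimates

Fix a block $B\subset\Sigma$. Let $T$ be the set of $\xi\in(-K,K)$ such that $\varepsilon(\xi)$ reaches $\Sigma$ and the Melnikov condition fails on $B$. For $\xi\in T$, the matrix

$$
L_\xi=\xi-(W_\xi)_{BB}
$$

is thus either not invertible or satisfies $|L_\xi^{-1}|_0>n^\tau$.

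**Lemma 4.2.** *The outer measure of $T$ is $O(n^{-D/2})$.*

**Proof.** Assume that $T$ is not empty. For complex $|\zeta|<n^\delta$, let $\Gamma(\zeta)$ be the diagonal matrix with entries $1/\lambda_k(\varepsilon(\zeta))$ on the set $\mathcal N$ of Lemma 2.2, and $0$ elsewhere. For $\xi\in T$ put

$$
A_\xi(\zeta)=\big[V_\xi(1-\Gamma(\zeta)V_\xi)^{-1}\big]_{BB}.
$$

By Lemma 2.2, this is holomorphic in $\zeta$ and has norm at most $2C_0$. By Cauchy's estimates, its first two derivatives on $[-K,K]$ are $O(n^{-\delta})$.

For $\tilde\xi\in T$, the matrices $G_{\tilde\xi}$ and $\Gamma(\tilde\xi)$ agree on $\mathcal N\cup\Sigma$. They therefore differ only at distance greater than $n^\delta$ from $B$. Apply (2.9) to the pairs $(V_{\tilde\xi},G_{\tilde\xi})$ and $(V_\xi,\Gamma(\tilde\xi))$. On the columns indexed by $B$, the last term of (2.9) is $O(e^{-\sigma n^\delta})$. The first term is bounded by Lemma 4.1. Hence

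$$
\big|L_{\tilde\xi}-\big(\tilde\xi-A_\xi(\tilde\xi)\big)\big|_0\lesssim n^{-1}|\xi-\tilde\xi|+n^{-\tau}\qquad(\xi,\tilde\xi\in T). \tag{4.2}
$$

We distinguish two cases.

**1.** *Either (1.3) holds or $|B|=1$.* The matrices $L_\xi$ are then real and symmetric, of size $b=|B|\lesssim n^{D/2}$. For $\xi\in T$, some eigenvalue of $L_\xi$ has modulus at most $\sqrt b\,n^{-\tau}$. By (4.2) and the bound on the derivative of $A_\xi$,

$$
|L_{\tilde\xi}-L_\xi-(\tilde\xi-\xi)|_0\le\tfrac12|\tilde\xi-\xi|+O(n^{-\tau}).
$$

Weyl's inequality [5, Corollary III.2.6] states that the $i$-th ordered eigenvalues of two symmetric matrices differ by at most the spectral norm of their difference. For symmetric matrices, that norm is at most $|\cdot|_0$.

So if the $i$-th eigenvalue has modulus at most $\sqrt b\,n^{-\tau}$ at both $\xi$ and $\tilde\xi$, then $|\xi-\tilde\xi|\lesssim\sqrt b\,n^{-\tau}$. Summing over $i$, the outer measure of $T$ is $O(b^{3/2}n^{-2D})=O(n^{-D/2})$.

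**2.** *$D=2$ and $|B|=2$.* Since $L_\xi$ is bounded, Cramer's rule gives $|\det L_\xi|\lesssim n^{-\tau}$ on $T$. Let $\xi_1<\xi_2<\xi_3$ be points of $T$ with both gaps at least $1/n$, and put

$$
\varphi(\zeta)=\det(\zeta-A_{\xi_2}(\zeta)).
$$

On $[-K,K]$ this function is real, and $\varphi''=2+O(n^{-\delta})\ge1$. By (4.2), $|\varphi(\xi_i)|\lesssim n^{-1}|\xi_i-\xi_2|+n^{-\tau}$ for $i=1,2,3$. Therefore

$$
\frac{\xi_3-\xi_1}2\le\frac{\varphi(\xi_3)-\varphi(\xi_2)}{\xi_3-\xi_2}-\frac{\varphi(\xi_2)-\varphi(\xi_1)}{\xi_2-\xi_1}\lesssim\frac1n .
$$

So, for a suitable $C$, the set $T$ has no three points at mutual distances greater than $C/n$. It is then covered by two intervals of length $2C/n=2Cn^{-D/2}$. ∎

By (2.4), the set $\varepsilon(T)$ has outer measure $O(\kappa n^{-1-s-D/2})$. At most $O(n^{D/2})$ blocks of frequency $n$ can be singular for some $\varepsilon\in I$, because they are disjoint and satisfy $|m|^2\lesssim n$. By (2.3), the parameters for which some Melnikov condition fails thus form a set of outer measure

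$$
\lesssim\kappa\sum_{n\ge N}n^{-1-s}\lesssim\kappa N^{-s}=o(\kappa).
$$

This proves Proposition 2 and completes the proof of Theorem 1. ∎

## 5. The resonant case

Let $\mu\ge0$ be rational, for instance $\mu=0$. The set $Q$ may now be infinite. On $Q$, the numbers $\lambda_k=np^s$ do not depend on $\varepsilon$, and they tend to infinity with $|k|$.

Let $u_0$ be a finite real combination of the $e_k$, $k\in Q$, which solves the *bifurcation equation* $\Lambda u_0=\Pi_Q(|u_0|^2u_0)$. Put $V_0=\partial_uf(0,u_0)_{QQ}$ and $J=\Lambda_{QQ}-V_0$. We call $u_0$ *non-degenerate* if $J$ has no non-zero null vector in $\Pi_QX_0$.

**Theorem 2.** *Let $D,s,F$ be as in Theorem 1, let $\mu\ge0$ be rational, and let $u_0$ be non-degenerate. For $\varepsilon$ in a Cantor set satisfying (1.5), equation (1.4) has an analytic $2\pi$-periodic Dirichlet solution with $\sup|u-u_0|\le C\sqrt\varepsilon$. If $F$ has no quartic terms, the bound is $C\varepsilon$.*

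**Proof.** After Section 2.1, the construction used only Lemma 2.1(i)–(iii) and the fact that $c_k\ne0$ on $P$. It is therefore enough to redo that lemma. Constants may now depend on $u_0$.

Choose a finite set $Q_1\subset Q$ outside which $\lambda_k\ge2|V_0|_{2\sigma}$. Let $G_0$ equal $\Lambda^{-1}$ on $Q\setminus Q_1$ and $0$ on $Q_1$, and put $W_0=V_0(1-G_0V_0)^{-1}$. With $h_1=\Pi_{Q_1}h$, the equation $Jh=r$ is equivalent to

$$
h=(1-G_0V_0)^{-1}(h_1+G_0r),\qquad (\Lambda-W_0)_{Q_1Q_1}h_1=\Pi_{Q_1}(r+W_0G_0r).
$$

The finite matrix in the second equation is injective by non-degeneracy. Hence $J$ is invertible and $|J^{-1}|_{2\sigma}<\infty$.

For $u=u_0+h+w$, with $h$ supported in $Q$, the $Q$ equation becomes

$$
h=J^{-1}\big[\Pi_Q\big(f(\eta,u_0+h+w)-f(0,u_0)\big)-V_0h\big].
$$

For small $\eta$ and $\|w\|_\alpha$, the right-hand side is a contraction of a small ball of the complexified space $\Pi_QX_\alpha$, uniformly in $\alpha\le2\sigma$. Its fixed point is holomorphic in $(\eta,w)$ and satisfies $\|h\|_0\lesssim|\eta|+\|w\|_0$. If $F$ has no quartic terms, $|\eta|$ can be replaced by $|\eta|^2$.

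Formula (2.2) still holds, and the inverse in it is bounded in $|\cdot|_\alpha$ by a Neumann series around $J^{-1}$. Properties (i)–(iii) follow as before. Finally $|c_k|\gtrsim1$ on $P$, so (2.11) gives $\|w\|_0\lesssim\varepsilon$. ∎

**Remarks.** (1) For $\mu=0$, Theorem 2 is the continuation step in Theorems 2–4 of [11], with analytic solutions in place of sub-analytic ones. The construction of non-degenerate wave packets in [11, §8.1] is a separate algebraic question, which we do not revisit.

(2) For $\mu=0$, the function $u_0$ of Theorem 1 is non-degenerate for all but finitely many $s$. Indeed, $J$ preserves the time frequency $n$. It equals $-2D^s$ for $n=1$, and $D^s(n^{1+s}-Y_n)$ for $n\ge2$. Here $Y_n$ is the compression of multiplication by $2(4/3)^D\prod_i\sin^2x_i$ to the sphere $|m|^2=Dn$. These finite matrices do not depend on $s$ and are uniformly bounded.

(3) Theorems 2–4 of [11] state the bound $C\varepsilon$, but quartic terms can force the order $\sqrt\varepsilon$. Take $\mu=0$, $u_0$ as in Theorem 1, and $F=(u^4+4u\bar u^3)\prod_i\sin2x_i$. If $u-u_0$ were $O(\varepsilon)$, then at the site $(4,(2,\dots,2))\in Q$ the left-hand side of (2.1) would be $O(\varepsilon)$. The right-hand side would be $c\sqrt\varepsilon+O(\varepsilon)$ with $c>0$.

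## Appendix A1. Measure of $\mathfrak E_0$

Fix $l\in\mathbb N$. As $\varepsilon$ varies in $I$, the inequality $|\omega l-j|<\kappa l^{-2}$ can hold for at most $4l$ integers $j$. For each of them it holds on an interval of length at most $2\kappa l^{-3}$. So $l$ removes a set of measure at most $8\kappa l^{-2}$.

A fixed $l$ removes nothing once $\kappa$ is small enough. If $(D+\mu)l=j$, then $|\omega l-j|=\varepsilon l\ge\kappa$. For all other $j$, the quantity $|\omega l-j|$ stays away from zero as $\kappa\to0$.

The total measure removed is therefore $\kappa$ times a vanishing tail of $\sum_l8l^{-2}$, which is $o(\kappa)$.

## Appendix A2. Blocks in dimension two

Suppose that a block of a singular shell $\Sigma_{n,p}$, in the second case of Definition 2.3, has more than two elements. Then it contains a triangle with two sides at most $n^\delta$ and the third at most $2n^\delta$.

The vertices are lattice points on a circle of radius $\sqrt p$, so the area is at least $1/2$. The product of the sides of a triangle is four times its area times its circumradius. Thus $2n^{3\delta}\ge2\sqrt p$. Since $p\asymp n$, $3\delta<1/2$ and $n\ge N$, this is impossible for small $\kappa$.
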